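\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\arabic{subsection}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newenvironment{proof}{\par\noindent\emph{Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\ks}{k\!\!\!/}

\title{\bf Quantum length and spectral distance\\ on the Moyal plane: a proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinetti, Mercati and Tomassini showed that Connes' spectral distance on the Moyal plane agrees with a modified quantum length: exactly between the translates of one eigenstate of the harmonic oscillator, and asymptotically between translates of different eigenstates. On the double Moyal plane, the first statement identifies the squared distance with the quantum square-length. We give a short, self-contained proof of this theorem. The test elements are plane waves, whose commutator with the Dirac operator of the double plane is a multiple of a unitary. This yields Pythagoras equality directly, and the distance on a single sheet follows by letting the two sheets merge. No cut-off of the coordinate operators and no unitization of the algebra are needed.
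\end{abstract}

\section{Introduction}

The coordinates of a quantum plane are selfadjoint operators satisfying
\begin{equation}
[q_1,q_2]=i\theta,\qquad \theta=\lambda_P^2,
\end{equation}
with $\lambda_P$ the Planck length. Points are replaced by states of the Moyal algebra $\A$, and there are two established ways of saying how far apart two states are.

One uses the length operator $L$ of \cite{AGM,BDFP} and gives the \emph{quantum square-length}
\begin{equation}
d_{L^2}(\omega,\tilde\omega)\doteq(\omega\otimes\tilde\omega)(L^2),\qquad
L^2\doteq\sum_{\mu=1,2}(q_\mu\otimes\I-\I\otimes q_\mu)^2 .
\end{equation}
The other uses a Dirac operator $D$ and gives Connes' \emph{spectral distance} \cite{Connes}
\begin{equation}\label{dist}
d_D(\omega,\tilde\omega)\doteq\sup\big\{|\omega(f)-\tilde\omega(f)|\;:\;f\in\A,\ \norm{[D,f]}\le1\big\}.
\end{equation}
Only the second vanishes on the diagonal. Martinetti, Mercati and Tomassini \cite{MMT} reconcile them in two ways. One may place the states on the two sheets of a double Moyal plane, with Dirac operator $D'$, or pass to the \emph{modified quantum length}
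\begin{equation}\label{modif}
d'_L(\omega,\tilde\omega)\doteq\Big|\,d_{L^2}(\omega,\tilde\omega)-\sqrt{d_{L^2}(\omega,\omega)\,d_{L^2}(\tilde\omega,\tilde\omega)}\,\Big|^{1/2}.
\end{equation}
Their main theorem \cite[Prop.~IV.5, Cor.~IV.6, Prop.~IV.8]{MMT} concerns the \emph{generalized coherent states}, that is, the translates $\alpha_\kappa\omega_m$ of the eigenstates $\omega_m$ of the harmonic oscillator. It has two parts:
\begin{itemize}
\item[-] between translates of the same $\omega_m$ one has $d_D=d'_L$, and $d_{D'}^2=d_{L^2}$ once the sheets are set at distance $\sqrt{d_{L^2}(\omega_m,\omega_m)}$ (proposition \ref{exact});
\item[-] between $\alpha_\kappa\omega_m$ and $\alpha_{\tilde\kappa}\omega_n$, the relative difference of $d_D$ and $d'_L$ tends to zero at high energy and at large translation (proposition \ref{asympt}).
\end{itemize}

The difficulty lies in two results that \cite{MMT} quotes from Martinetti and Tomassini \cite{MT}: the formula $d_D(\varphi,\alpha_\kappa\varphi)=|\kappa|$, and a Pythagoras equality on the double plane. The first is obtained in \cite{MT} by damping a coordinate operator with an exponential of the number operator, then estimating the commutator of the result with $D$. D'Andrea, Lizzi and Martinetti shortened this argument in \cite[\S4.1]{DLM1}, and treated coherent states by Berezin quantization in \cite[\S6.2]{DLM2}. The second result is proved in \cite{MT} for the unitized algebra, from the first one and a general inequality for unital spectral triples, which can fail without a unit \cite[\S6]{DM}. D'Andrea \cite[\S6]{DA} extended it to states joined by a suitable geodesic in any unital triple. Kumar and Chakraborty \cite{KC} computed the case of coherent states without unitization, using Dirac eigenspinors.

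We prove both results at once by testing the distance on plane waves rather than on coordinates. Give a plane wave a different phase on each sheet: its commutator with $D'$ is a Weyl operator times a $4\times4$ matrix whose norm is known exactly. Averages of plane waves belong to $\A$, and averaging cannot increase the norm, so the regularization requires no further estimate. This one computation replaces the damped coordinate, the general Pythagoras inequality and the unitization.

Testing on plane waves is the classical way to bound the Wasserstein distance from below by a Fourier-based metric (see e.g.\ \cite{ACGTV}). Weyl unitaries have also served as test elements for spectral distances on the noncommutative torus \cite{CW} and for quantum walks \cite{TRA}. What we add is their use on the two sheets, and the observation that the resulting bound becomes sharp at long wavelength. Our upper bound differentiates along a segment running from one sheet to the other, an idea taken from \cite{MT,DA}. The distance between eigenstates, needed only for the asymptotic part, is due to Cagnache, D'Andrea, Martinetti and Wallet \cite{CDMW}; we include their short argument.

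Section \ref{setting} fixes the definitions. Section \ref{core} contains the new proof of Pythagoras equality, and section \ref{compare} deduces the theorem of \cite{MMT}.

\medskip
\noindent{\bf Notations}: $S(\R^d)$ is the Schwartz space, and $\hat f$ is normalized by $f(x)=\int\hat f(k)e^{ik\cdot x}dk$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\ks\doteq k_1\sigma_1+k_2\sigma_2$. The Hamiltonian $\frac12(q_1^2+q_2^2)$ has eigenvectors $\ket m$ and eigenvalues $E_m=\theta(m+\frac12)$, $m\ge 0$. We write $\omega_m\doteq\bra m\cdot\ket m$.

\section{The Moyal plane and its double}\label{setting}

\subsection{Weyl operators and translations}

Let $q_1,q_2$ act on $L^2(\R)$ in the Schr\"odinger representation. The Weyl operators $W_k\doteq e^{ik\cdot q}$, $k\in\R^2$, are unitary and strongly continuous in $k$, and on $S(\R)$ they satisfy
\begin{equation}\label{weyl}
W_k^*q_1W_k=q_1-\theta k_2,\qquad W_k^*q_2W_k=q_2+\theta k_1 .
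\end{equation}
The Moyal algebra $\A$ is $S(\R^2)$ with the product $\star$ for which
\begin{equation}\label{quant}
f\longmapsto\int\hat f(k)\,W_k\,dk
\end{equation}
is a representation. We identify $f$ with this operator. We use two standard facts about Weyl quantization \cite{GV} (see also \cite[\S2, \S3.1]{CDMW}). First, $\A$ consists of the matrices of rapid decay in the basis $\ket m$. Its closure is thus the algebra of compact operators, and every state is of the form $\varphi=\mathrm{Tr}(\rho\,\cdot)$ for a density matrix $\rho$. Second, the action of $\A$ on $L^2(\R^2)$ by left $\star$-multiplication is unitarily equivalent to a multiple of (\ref{quant}). All operator norms may therefore be computed on $L^2(\R)$.

The translation $(\alpha_\kappa f)(x)\doteq f(x+\kappa)$ multiplies $\hat f(k)$ by $e^{ik\cdot\kappa}$. By (\ref{weyl}),
\begin{equation}\label{transl}
\alpha_\kappa f=U_\kappa^*fU_\kappa,\qquad U_\kappa^*q_\mu U_\kappa=q_\mu+\kappa_\mu,\qquad\text{where }U_\kappa\doteq W_{(\kappa_2,-\kappa_1)/\theta}.
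\end{equation}
Since $\norm f\le\norm{\hat f}_{L^1}$, the map $t\mapsto\alpha_{t\kappa}f$ is differentiable in norm, with derivative $\alpha_{t\kappa}(\kappa\cdot\nabla f)$. States are translated by $\alpha_\kappa\varphi\doteq\varphi\circ\alpha_\kappa$.

\subsection{Dirac operators}

The spectral triple of the Moyal plane has Hilbert space $L^2(\R^2)\otimes\C^2$, Dirac operator $D=-i(\sigma_1\partial_1+\sigma_2\partial_2)$ and grading $\sigma_3$. By the Leibniz rule,
\begin{equation}\label{comm}
[D,f]=-i\begin{pmatrix}0&\partial_1f-i\partial_2f\\ \partial_1f+i\partial_2f&0\end{pmatrix}
=\int\hat f(k)\,W_k\otimes\ks\;dk .
\end{equation}
By (\ref{transl}), $[D,\alpha_\kappa f]$ and $[D,f]$ have the same norm, so $d_D$ is translation invariant.

The double plane has algebra $\A\otimes\C^2$, whose elements are pairs $a=(f_1,f_2)$ acting diagonally, and Dirac operator
\[
D'\doteq D\otimes\I+\sigma_3\otimes\begin{pmatrix}0&\Lambda\\ \bar\Lambda&0\end{pmatrix},\qquad \Lambda\in\C\setminus\{0\}.
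\]
We set $\ell\doteq|\Lambda|^{-1}$. In blocks indexed by the two sheets,
\begin{equation}\label{comm2}
[D',a]=\begin{pmatrix}[D,f_1]&\Lambda\,(f_2-f_1)\otimes\sigma_3\\ -\bar\Lambda\,(f_2-f_1)\otimes\sigma_3&[D,f_2]\end{pmatrix}.
\end{equation}
A state $\varphi$ of $\A$ has a copy $\varphi^j(a)\doteq\varphi(f_j)$ on each sheet $j=1,2$. The distance $d_{D'}$ is defined as in (\ref{dist}).

\section{Spectral distance between translated states}\label{core}

Throughout this section, $\varphi$ is any state of $\A$, $\kappa\in\R^2$, and
\[
d\doteq d_{D'}\big(\varphi^1,(\alpha_\kappa\varphi)^2\big),\qquad R\doteq\sqrt{|\kappa|^2+\ell^2}.
\]

\subsection{Upper bound: a segment between the sheets}

\begin{lem}\label{upper}
One has $d\le R$.
\end{lem}
\begin{proof}
Let $a=(f_1,f_2)$ satisfy $\norm{[D',a]}\le1$, and put $g=f_2-f_1$. Fix a sheet $j$ and a unit vector $\psi\in L^2(\R)$. Applying (\ref{comm2}) to the spinors $(\psi,0)$ and $(0,\psi)$ on that sheet gives
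\[
\norm{(\partial_1f_j\pm i\partial_2f_j)\psi}^2+\ell^{-2}\norm{g\psi}^2\le1 .
\]
By the parallelogram law, the mean of these two inequalities is
\[
\norm{(\partial_1f_j)\psi}^2+\norm{(\partial_2f_j)\psi}^2+\ell^{-2}\norm{g\psi}^2\le1 .
\]
Cauchy--Schwarz against the vector $(\kappa_1,\kappa_2,\ell)$ now yields $\norm{\kappa\cdot\nabla f_j+g}\le R$ for $j=1,2$. Hence the derivative
\[
\frac{d}{dt}\,\alpha_{t\kappa}\big((1-t)f_1+tf_2\big)
=\alpha_{t\kappa}\big((1-t)(\kappa\cdot\nabla f_1+g)+t(\kappa\cdot\nabla f_2+g)\big)
\]
has norm at most $R$ for $t\in[0,1]$. Thus $|\varphi(\alpha_\kappa f_2-f_1)|\le\norm{\alpha_\kappa f_2-f_1}\le R$.
\end{proof}

\subsection{Lower bound: plane waves}

\begin{lem}\label{lower}
One has $d\ge R$.
\end{lem}
\begin{proof}
Take $a=(f,zf)$ with $f\in\A$, $z\in\C$, $|z|=1$. By (\ref{comm}) and (\ref{comm2}),
\[
[D',a]=\int\hat f(k)\,W_k\otimes M_k\,dk,\qquad
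M_k\doteq\begin{pmatrix}\ks&\Lambda(z-1)\sigma_3\\ -\bar\Lambda(z-1)\sigma_3&z\ks\end{pmatrix}.
\]
The upper right block of $M_k^*M_k$ is $\Lambda(z-1)(\ks\sigma_3+\sigma_3\ks)=0$, so
\begin{equation}\label{key}
M_k^*M_k=\big(|k|^2+\ell^{-2}|z-1|^2\big)\,\I .
\end{equation}
The function $\chi(k)\doteq\mathrm{Tr}(\rho W_k)$, with $\rho$ the density matrix of $\varphi$, is continuous and $\chi(0)=1$. By definition of $d$, which is finite by lemma \ref{upper},
\[
\Big|\int\hat f(k)\,\big(ze^{ik\cdot\kappa}-1\big)\chi(k)\,dk\Big|
=|\varphi(z\,\alpha_\kappa f-f)|\le d\,\norm{[D',a]}\le d\int|\hat f(k)|\,\norm{M_k}\,dk .
\]
Let $\hat f$ run through smooth probability densities whose supports shrink to a point $k$. By continuity and (\ref{key}),
\[
\big|ze^{ik\cdot\kappa}-1\big|\,|\chi(k)|\le d\,\sqrt{|k|^2+\ell^{-2}|z-1|^2}.
\]
For $\epsilon>0$, choose $k=\epsilon\kappa$ and $z=e^{i\epsilon\ell^2}$. As $|z-1|\le\epsilon\ell^2$, we obtain
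\[
\big|e^{i\epsilon R^2}-1\big|\,|\chi(\epsilon\kappa)|\le d\,\epsilon R .
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $R^2\le dR$.
\end{proof}

\subsection{Pythagoras equality}

\begin{prop}\label{pyth}
For every state $\varphi$ of $\A$, every $\kappa\in\R^2$ and every $\Lambda\neq0$,
\begin{equation}
d_{D'}\big(\varphi^1,(\alpha_\kappa\varphi)^2\big)=\sqrt{|\kappa|^2+|\Lambda|^{-2}},\qquad
d_D(\varphi,\alpha_\kappa\varphi)=|\kappa| .
\end{equation}
\end{prop}
\begin{proof}
The two lemmas give the first equality. For the second, note that
\[
d_D(\varphi,\alpha_\kappa\varphi)\le d\le d_D(\varphi,\alpha_\kappa\varphi)+\ell .
\]
The left inequality comes from the elements $a=(f,f)$. The right one holds because $\norm{[D',a]}\le1$ implies, block by block in (\ref{comm2}), that $\norm{[D,f_1]}\le1$ and $\norm{f_2-f_1}\le\ell$. Since $d_D$ does not depend on $\Lambda$, it remains to let $\ell\to0$.
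\end{proof}

\begin{rem}
Lemma \ref{upper} is unchanged if constants are added to $f_1$ and $f_2$, and enlarging the algebra can only increase $d$. So the proposition also holds for the unitized algebra of \cite{MT}. It holds on the Moyal space $\R^{2N}$ as well. Indeed (\ref{key}) uses only the Clifford relations, and in lemma \ref{upper} one takes the mean over an orthonormal basis of spinors, using that the normalized trace of $\gamma^\mu\gamma^\nu$ is $\delta^{\mu\nu}$.
\end{rem}

\section{Comparison with the quantum length}\label{compare}

We now fix two generalized coherent states and two associated lengths,
\[
\omega=\alpha_\kappa\omega_m,\quad\tilde\omega=\alpha_{\tilde\kappa}\omega_n,\qquad
r\doteq|\kappa-\tilde\kappa|,\quad h\doteq\big|\sqrt{2E_n}-\sqrt{2E_m}\big| .
\]
The state $\omega$ is given by the Schwartz vector $U_\kappa\ket m$. By (\ref{transl}) and $\omega_m(q_\mu)=0$, one has $\omega(q_\mu)=\kappa_\mu$ and $\omega(q_1^2+q_2^2)=2E_m+|\kappa|^2$, and likewise for $\tilde\omega$. Expanding $L^2$, then using (\ref{modif}), gives as in \cite{MMT}
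\begin{equation}\label{length}
d_{L^2}(\omega,\tilde\omega)=r^2+2E_m+2E_n,\qquad d'_L(\omega,\tilde\omega)=\sqrt{r^2+h^2}.
\end{equation}

\subsection{Translates of one eigenstate}

\begin{prop}\label{exact}
Let $m=n$ and $|\Lambda|^{-2}=d_{L^2}(\omega_m,\omega_m)$. Then
\begin{equation}
d^2_{D'}(\omega^1,\tilde\omega^2)=d_{L^2}(\omega,\tilde\omega),\qquad
d_D(\omega,\tilde\omega)=d'_L(\omega,\tilde\omega)=|\kappa-\tilde\kappa| .
\end{equation}
In particular, $d_D=d'_L$ on the states of optimal localization, which are those with $m=0$.
\end{prop}
\begin{proof}
Here $\tilde\omega=\alpha_{\tilde\kappa-\kappa}\omega$, $h=0$ and $|\Lambda|^{-2}=4E_m$. Compare proposition \ref{pyth} with (\ref{length}).
\end{proof}

\subsection{High energy and large translation}

\begin{lem}[\cite{CDMW}]\label{eigen}
For $m\le n$, one has $d_D(\omega_m,\omega_n)=\lambda_P\sum_{j=m+1}^n(2j)^{-1/2}$.
\end{lem}
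\begin{proof}
Let $b\doteq(q_1+iq_2)/\sqrt{2\theta}$, so that $b\ket j=\sqrt j\,\ket{j-1}$. By (\ref{weyl}), $[q_1,f]=i\theta\,\partial_2f$ and $[q_2,f]=-i\theta\,\partial_1f$. Hence (\ref{comm}) gives
\[
\norm{[D,f]}=\frac{\sqrt2}{\lambda_P}\,\max\big\{\norm{[b,f]},\norm{[b^*,f]}\big\}.
\]
Since $\bra{j-1}[b,f]\ket j=\sqrt j\,\big(\omega_j(f)-\omega_{j-1}(f)\big)$, the condition $\norm{[D,f]}\le1$ forces $|\omega_j(f)-\omega_{j-1}(f)|\le\lambda_P(2j)^{-1/2}$. Summing over $j$ gives the upper bound.

It is attained by the finite diagonal matrix $f$ with entries $\omega_j(f)=\lambda_P\sum_{j<p\le n}(2p)^{-1/2}$. Indeed $[b,f]$ sends $\ket j$ to $-(\lambda_P/\sqrt2)\ket{j-1}$ for $1\le j\le n$ and to $0$ otherwise, and $[b^*,f]=-[b,f]^*$. So $\norm{[D,f]}\le1$.
\end{proof}

\begin{prop}\label{asympt}
Any two generalized coherent states satisfy
\begin{equation}\label{error}
\big|d_D(\omega,\tilde\omega)-d'_L(\omega,\tilde\omega)\big|\le2\min(r,h)+\lambda_P .
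\end{equation}
Consequently
\begin{equation}
\frac{d_D(\omega,\tilde\omega)-d'_L(\omega,\tilde\omega)}{d'_L(\omega,\tilde\omega)}\longrightarrow0
\end{equation}
as $n\to\infty$ with $m,\kappa,\tilde\kappa$ fixed,\footnote{This high energy limit is misprinted as $n\to0$ in \cite[Prop.~IV.8]{MMT}.} and as $|\kappa|\to\infty$ with $m,n,\tilde\kappa$ fixed.
\end{prop}
\begin{proof}
By symmetry we may assume $m\le n$. Put $s\doteq d_D(\omega_m,\omega_n)$. As observed in \cite{MMT}, lemma \ref{eigen} shows that $s$ is the midpoint Riemann sum, with unit step, of
\[
h=\int_{m+1/2}^{n+1/2}\frac{\lambda_P}{\sqrt{2x}}\,dx .
\]
The integrand is monotone with values in $(0,\lambda_P]$, so $|s-h|\le\lambda_P$.

By translation invariance and proposition \ref{pyth}, the state $\alpha_\kappa\omega_n$ lies at distance $s$ from $\omega$ and at distance $r$ from $\tilde\omega$. The triangle inequality and (\ref{length}) give, for the pair $(\omega,\tilde\omega)$,
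\[
|d_D-s|\le r,\quad|d'_L-h|\le r,\qquad\text{and}\qquad|d_D-r|\le s,\quad|d'_L-r|\le h .
\]
The first two bounds yield $|d_D-d'_L|\le2r+\lambda_P$, and the last two yield $|d_D-d'_L|\le2h+\lambda_P$. This is (\ref{error}). In either limit, one of $r,h$ is fixed while $d'_L\ge\max(r,h)$ tends to infinity.
\end{proof}

\section{Conclusion}

Propositions \ref{exact} and \ref{asympt} recover the whole comparison theorem of \cite{MMT}, for the non-unital algebra in which it was stated, with the explicit error bound (\ref{error}). The exact part rests on two computations: the norm of one column of $[D',a]$, and the identity (\ref{key}). That identity also explains why Pythagoras equality holds. A relative phase between the sheets acts as a third component of the wave vector, and at long wavelength the sheets cannot be told from two parallel planes of $\R^3$ at distance $|\Lambda|^{-1}$.

\end{document}
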